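\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notations*}{Notations}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CP}{\mathcal{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The mCH equation on the half line: a critical speed]{The modified Camassa--Holm equation on the half line: a critical speed for the wave maker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the modified Camassa--Holm (mCH) equation
\[
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m:=u-u_{xx},
\]
to the right of an impermeable wall whose velocity tends to $c>0$. The initial momentum is any continuous function lying between two positive constants. We prove that the problem has a unique global solution in parametric form, and we determine when its unknown boundary value decays. There is a critical speed $c_*$, given by a Szeg\H{o} condition on the initial data, such that $u_x$ at the wall is square integrable in time for $c<c_*$ and is not for $c>c_*$. For $c<c_*$ the solution forms an expanding plateau at the level $\sqrt c$. On a constant background $m_\infty$ one has $c_*=2m_\infty^2$.
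\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation $m_t+(um)_x+u_xm=0$, $m:=u-u_{xx}$, is an integrable model for shallow water waves \cite{CH93}. Its counterpart with cubic nonlinearity is the modified Camassa--Holm (mCH) equation
\begin{equation}\label{mCH}
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m:=u-u_{xx},
\end{equation}
which goes back to \cite{F95,OR96,Q06}. For its Cauchy problem, wave breaking was studied in \cite{GLOQ13} and the Lagrangian formulation in \cite{GL18}. The Riemann--Hilbert (RH) formalism and long-time asymptotics were obtained in \cite{BKS20,BKS22} on a constant background and in \cite{KST23,YLF} on a step-like one.

On the half line, Karpenko and Shepelsky \cite{KS25} used the method of Fokas \cite{F02} to represent the solution, on a finite time interval, by an RH problem; see \cite{BS08} for the CH equation and \cite{GZ26} for a two-component system. The data of such an RH problem involve more boundary values than can be prescribed. This is the main obstacle at large times: the asymptotic analysis, as in \cite{BS09}, starts from the \emph{assumption} that the unknown boundary values decay as $t\to\infty$. For the defocusing nonlinear Schr\"odinger (NLS) equation with decaying data, this decay was proved in \cite{AK15}. Long-time asymptotics were recently derived for that problem \cite{ACK1} and, under a spectral condition, for the focusing Robin problem \cite{ACK2}. These works concern decaying perturbations of linearizable problems. We know of no corresponding result for the mCH equation.

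Here we settle the question of decay for the wave maker, or piston, problem, without any smallness or decay of the initial data. We consider \eqref{mCH} for $x>X(t)$, with $u$ bounded as $x\to\infty$ and
\begin{equation}\label{ibv}
(u^2-u_x^2)(X(t),t)=\dot X(t),\qquad m(x,0)=m_0(x).
\end{equation}
The first condition says that no momentum crosses the wall $x=X(t)$. For $X(t)=t$ this is the half line of \cite{KS25} with zero boundary flux. We assume that
\begin{enumerate}[(i)]
\item $m_0$ is continuous and $0<\inf m_0\le\sup m_0<\infty$;
\item $X\in C^1[0,\infty)$, $X(0)=0$, and $\dot X>0$;
\item $\dot X(t)\to c>0$ as $t\to\infty$, and $\dot X-c\in L^2(0,\infty)$.
\end{enumerate}
The boundary values $v_0(t):=u(X(t),t)$ and $v_1(t):=u_x(X(t),t)$ are unknown.

For $\Im\lambda>0$, let $\Phi$ be the square integrable solution on $x>0$ of
\[
\Phi_x=\frac12\begin{pmatrix}-1&\lambda m_0\\-\lambda m_0&1\end{pmatrix}\Phi,
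\]
and let $w(\lambda):=\Phi_2(0)/\Phi_1(0)$ be the Weyl function. For real $\lambda$ put $S(\lambda):=\log\frac{|w+\ii|^2}{4\Im w}\in[0,\infty]$, where $w=w(\lambda+\ii0)$. Define
\begin{equation}\label{cstar}
\lambda_*:=\inf\Big\{\lambda_0>0:\ \int_{\lambda_0}^\infty S(\lambda)\,\dd\lambda<\infty\Big\},\qquad c_*:=\frac{2}{\lambda_*^2},
\end{equation}
with $c_*=0$ if the set is empty. Our results are as follows.
\begin{itemize}
\item The problem has a unique global solution in the parametric form used in the RH approach (Theorem~\ref{thm:global}). It coincides with the classical solution as long as the latter exists.
\item \emph{If $c<c_*$, then $v_1\in L^2(0,\infty)$, and the solution relaxes to the constant $\sqrt c$ on a linearly growing interval. If $c>c_*$, then $v_1\notin L^2(0,\infty)$} (Theorem~\ref{thm:main}).
\item If $m_0-m_\infty\in L^2$ for a constant $m_\infty>0$, then $c_*=2m_\infty^2$. For $c>c_*$ the time average of $v_1^2$ stays away from zero, even if $m_0$ and $\dot X$ are constant. For $m_\infty^2<c<2m_\infty^2$ we find the exact speed of the edge of the plateau (Theorem~\ref{thm:const}).
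\end{itemize}
The threshold has a simple meaning. Linear waves on the state $u=\sqrt c$ are labelled by $z=\lambda^{-2}\in(0,c)$, and those with $z<c/2$ travel towards the wall. The wall can come to equilibrium only if the initial medium supplies all these waves.

A critical piston speed is known for the Toda lattice \cite{VDO91}, where a wall of constant velocity can be removed by reflection (see \cite{DKV95} for periodic driving). Modulation theory predicts one for the NLS equation \cite{HAE08}. Our proof uses no reflection symmetry. It starts from the Riccati equation for the Weyl function along the boundary, a classical tool \cite{SSR13}, and from a sum rule in the spirit of Deift--Killip \cite{DK99} and Killip--Simon \cite{KiS03}. The new difficulty is that the sum rule has no sign on the outgoing part of the spectrum, where the initial data may have gaps. We control this part by a contour integral. The sum rule in turn bounds that integral by a power of itself with exponent less than one.

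The paper is organized as follows. In Section~\ref{sec:2}, we pass to the variables $y,t$ and prove global existence. In Section~\ref{sec:3}, we introduce the spectral functions and derive the sum rule. In Section~\ref{sec:4}, we prove the main estimate. Sections~\ref{sec:5} and~\ref{sec:6} contain the results for general data and for a constant background.

\begin{notations*}
A Herglotz function is an analytic function with nonnegative imaginary part in $\mathbb C^+:=\{\Im z>0\}$. Its logarithm is taken with argument in $[0,\pi]$. Values on the real axis are limits from $\mathbb C^+$, defined almost everywhere. We write $g_\pm:=\max(\pm g,0)$ for real functions $g$. The letters $C$ and $\kappa$ denote positive constants, which may depend on the data and may change from line to line.
\end{notations*}

\section{The mCH equation and its Lax pair in $y,t$ variables}\label{sec:2}

\subsection{Parametric solutions}
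Put $A:=u+u_x$, $B:=u-u_x$, and $y:=\int_{X(t)}^xm\,\dd x'$. By \eqref{mCH} and \eqref{ibv}, $\dd y=m\,\dd x-mAB\,\dd t$. Hence the inverse function $x(y,t)$ and $r:=x_y=1/m$ satisfy
\begin{equation}\label{lag}
x_t=AB,\qquad A_y=rA-1,\qquad B_y=1-rB,\qquad (AB)(0,t)=\dot X(t).
\end{equation}
In particular, $r_t=(AB)_y=A-B$. This is the mCH equation in $y,t$ variables of \cite{BKS20,KS25}. The bounded solutions $A$, $B$ of \eqref{lag} are the positive functions
\begin{equation}\label{AB}
A=\eul^{x}\int_y^\infty\eul^{-x}\dd y',\qquad
B=\eul^{-x}\left(\frac{\dot X}{\int_0^\infty\eul^{-x}\dd y'}+\int_0^y\eul^{x}\dd y'\right).
\end{equation}

Let $x_0(y)$ be the inverse of $y=\int_0^xm_0$. By a \emph{solution} we mean a function $x(y,t)$ such that $x-x_0$ is $C^1$ in $t$ with values in $C^1_b[0,\infty)$, $x(\cdot,0)=x_0$, and $x_t=AB$ with $A$, $B$ given by \eqref{AB}. We then set $u:=(A+B)/2$ and $u_x:=(A-B)/2$. As long as $r>0$, reversing the change of variables gives a solution of \eqref{mCH}, \eqref{ibv}, which is classical if $m_0\in C^1$. Every classical solution with $u$, $m$, $1/m$ bounded on finite time intervals arises in this way. A zero of $r$ means wave breaking; we do not assume that $r$ stays positive.

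Since $(AB)_y=A-B$, the map $x-x_0\mapsto AB$ is Lipschitz from bounded subsets of $C_b$ to $C_b^1$. Therefore a unique local solution exists, and it can be continued as long as $x-x_0$ stays bounded.

\subsection{The Weyl function}
With $z=\lambda^{-2}$ and $\psi=(\Phi_1,2\Phi_2/\lambda)^\top$, the Lax pair for \eqref{lag} reads
\begin{equation}\label{Lax}
\psi_y=\begin{pmatrix}-r/2&1/(4z)\\-1&r/2\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}z&-B/2\\2zA&-z\end{pmatrix}\psi.
\end{equation}
In terms of $\lambda$, the first equation is a self-adjoint Dirac system with bounded potential $r$. For $z\notin[0,\infty)$ it has, up to a factor, one solution that is square integrable at $+\infty$. For this solution put
\[
f(z;y,t):=\frac{\psi_2}{\psi_1},\qquad k:=\sqrt{-z}\quad(\Re k>0),\qquad p:=\frac f{2k}.
\]
Then $f_y=rf-1-f^2/(4z)$, and $w=\ii p$ at $y=t=0$.

\begin{proposition}\label{prop:f}
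\begin{enumerate}
\item The functions $-f$ and $-f/z$ are Herglotz, $\Re p>0$, and
\begin{equation}\label{rep}
f=A\int\frac{z\,\dd\nu(s)}{z-s},
\end{equation}
where $\nu$ is a probability measure on $[0,\infty)$ whose support is bounded, locally uniformly in $t$.
\item $f_t=2z(A-f)+\frac12Bf^2$.
\item As $k\downarrow0$, $(p-1)/k\to-r$, with a bound locally uniform in $(y,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Integrating $(\psi_2\bar\psi_1)_y$, we get
\begin{equation}\label{green}
\psi_2\bar\psi_1=\int_y^\infty\Big(|\psi_1|^2-\frac{z}{4|z|^2}|\psi_2|^2\Big)\dd y'.
\end{equation}
Thus $\psi_1\ne0$ and $f$ is a positive combination of $1$ and $-z$, which gives the sign properties. For large $|z|$, the equation $f=\eul^x\int_y^\infty\eul^{-x}(1+f^2/(4z))\dd y'$ is solved by contraction in $C_b$. The corresponding $\psi$ decays exponentially, so its solution is the Weyl function. Hence $f$ is analytic at $z=\infty$ with value $A$, and \eqref{rep} follows.

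For large $|z|$ the same construction shows that $f$ is $C^1$ in $t$ with values in $C_b$. The bounded function $g:=f_t-2z(A-f)-\frac12Bf^2$ satisfies $g_y=(r-f/(2z))g$ by \eqref{lag}, so $g=0$. Integrating in $t$ and continuing analytically in $z$, we obtain (2).

For $k>0$ we have $2kp_y=p^2+2krp-1$. Since $p$ stays positive and finite for all $y$, comparison with constant $r$ gives $p=1+O(k)$. Then the bounded function $g:=(p-1)/k$ satisfies $kg_y=g+r+O(k)$. Solving this equation from $+\infty$ gives (3).
\end{proof}

\begin{theorem}\label{thm:global}
Under assumptions \textup{(i)} and \textup{(ii)}, the solution exists for all $t\ge0$ and is unique.
\end{theorem}

\begin{proof}
At $y=0$, let $\nu_n(t)$ be the moments of $\nu$ and let $Z(t):=\max\operatorname{supp}\nu=\lim\nu_n^{1/n}$. Expanding Proposition~\ref{prop:f}(2) at $z=\infty$, we find
\begin{equation}\label{mom}
\frac{A_t}{A}=\frac{\dot X}2-2\nu_1,\qquad
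\dot\nu_n=2(\nu_1\nu_n-\nu_{n+1})+\frac{\dot X}2\sum_{j=1}^n\nu_j\nu_{n-j}.
\end{equation}
By H\"older's inequality $\nu_j\nu_l\le\nu_{j+l}$, so $\dot\nu_n\le n\dot X\nu_n/2$. Hence $Z(t)\le Z(0)\eul^{X(t)/2}$.

The function $\phi:=\eul^{x/2}\psi_1$ satisfies $-\eul^x(\eul^{-x}\phi_y)_y=\phi/(4z)$ and $\phi_y/\phi=f/(4z)$. By \eqref{rep}, the Dirichlet realization of this operator in $L^2(\eul^{-x}\dd y)$ is bounded below by $1/(4Z)$. As in \cite{M72}, we test its quadratic form on $\phi(y)=\int_0^{\min(y,y_0)}\eul^x\dd y'$ and get
\[
\int_{y_0}^\infty\eul^{-x}\dd y'\int_0^{y_0}\eul^x\dd y'\le4Z.
\]
By \eqref{AB}, $0<x_t\le\dot X+4Z(0)\eul^{X/2}$, so $x-x_0$ is bounded on finite time intervals.
\end{proof}

\subsection{Boundary values}
From now on we also assume (iii). The scaling $u(x,t)\mapsto c^{-1/2}u(x,t/c)$ divides $c$, $c_*$ and $z$ by $c$, and $y$ by $\sqrt c$. Therefore, \emph{except in the statements of Theorems~\ref{thm:main} and~\ref{thm:const}, we take $c=1$}. Put
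\[
\alpha:=A-1,\qquad\beta:=B-1,\qquad D(t):=\big(\sqrt A-\sqrt B\big)^2(0,t).
\]
At $y=0$, since $AB=\dot X$, we have
\begin{equation}\label{D}
\alpha\beta=\big(\dot X^{1/2}-1\big)^2-D,\qquad D\le Cv_1^2,\qquad
|\sqrt A-1|+|\sqrt B-1|\le\sqrt D+2|\dot X^{1/4}-1|.
\end{equation}

\begin{proposition}\label{prop:D}
We have $v_1\in L^2$ if and only if $D\in L^1$. In this case $\alpha(0,t)$ and $\beta(0,t)$ belong to $L^2$ and tend to $0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{D}, $v_1\in L^2$ implies $D\in L^1$, and the latter implies $\sqrt A-1,\sqrt B-1\in L^2$. By \eqref{mom}, $(\log A)_t\le C$. Thus a value $A\ge1+\epsilon$ keeps $A$ away from $1$ on a preceding interval of fixed length, and a value $A\le1-\epsilon$ does so on a following one. Hence $A\to1$ and $B=\dot X/A\to1$. Consequently $\alpha$, $\beta$ and $v_1=(\alpha-\beta)/2$ are in $L^2$.
\end{proof}

\section{Eigenfunctions and spectral functions}\label{sec:3}

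\subsection{Comparison with the constant state}
Let $\Gamma(z):=\sqrt{z(z-1)}$, with cut $[0,1]$ and $\Gamma\sim z$ at infinity. Define
\[
f_\pm:=2(z\mp\Gamma),\qquad\zeta:=f_+/f_-.
\]
(In $f_\pm$ the subscript is only a label.) These are the Weyl functions of the state $u\equiv1$ at $\pm\infty$. The function $f_-$ is Herglotz, and $f_+f_-=4z$.

Let $T(z;y,t)$ be the matrix solution of \eqref{Lax} with $T(z;0,0)=I$. It is analytic for $z\ne0$, real for real $z$, and $\det T=1$. A subscript $0$ on a spectral function denotes its value at $y=t=0$. We normalize $\psi:=T(1,f_0)^\top$. By Proposition~\ref{prop:f}, $\psi_2=f\psi_1$ and
\begin{equation}\label{psi1}
\dd\log\psi_1=\Big(z-\frac{Bf}2\Big)\dd t+\Big(\frac f{4z}-\frac r2\Big)\dd y.
\end{equation}
Introduce
\[
P:=f_-\psi_1-\psi_2=(f_--f)\psi_1,\qquad R:=\frac{f_+-f}{f_--f}.
\]
Substituting $4\Gamma\psi_1=P(1-R)$ and $4\Gamma\psi_2=P(f_+-f_-R)$ into \eqref{Lax}, we obtain
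\begin{equation}\label{P}
P=P_0\exp\Big\{t\Gamma-\frac{y\Gamma}{2z}+\frac z\Gamma F\Big\},
\end{equation}
where $F_0=0$ and
\begin{equation}\label{dF}
\dd F=\frac12\Big[\Big(\alpha+\frac\beta\zeta\Big)R-\alpha-\beta\Big]\dd t+\frac{r-1}2\Big[\frac{f_-R}{2z}-1\Big]\dd y,
\end{equation}
as well as
\begin{equation}\label{Rt}
R_t=-2\Gamma R-\frac z{2\Gamma}\Big[\alpha(1-R)^2+\frac\beta\zeta(\zeta-R)^2\Big].
\end{equation}
Moreover,
\begin{equation}\label{Rb}
1-R=\frac{4\Gamma}{f_--f}=\frac{2\sqrt{1-z}}{\sqrt{1-z}+k+p},\qquad\text{so that}\quad|R|\le4\ \text{ for }\Re z\le1.
\end{equation}

For $0<s<1$ put $N(s):=-\log(1-|R_0(s)|^2)$. Then $N=2\log\cosh(d/2)$, where $d$ is the hyperbolic distance in the right half-plane between $p_0$ and $\sqrt{1-z}-k=1+O(\sqrt s)$. The function $S(s^{-1/2})$ is given by the same formula with this point replaced by $1$. Since $\log\cosh(d/2)\asymp\min(d,d^2)$, the triangle inequality shows that, for $s_0<1$,
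\begin{equation}\label{NS}
\int_0^{s_0}N(s)s^{-3/2}\dd s<\infty\quad\Longleftrightarrow\quad\int_{s_0^{-1/2}}^\infty S(\lambda)\,\dd\lambda<\infty.
\end{equation}

\subsection{The sum rule}
Define
\[
\CE(y,t):=\frac12\int_0^tD(\tau)\,\dd\tau+\frac14\int_0^y(r(y',t)-1)^2\dd y'
\]
and $e(s):=\pi^{-1}\Im F(s)$. By \eqref{P},
\begin{equation}\label{e}
\pi e(s)=\begin{cases}\sqrt{(1-s)/s}\,\log|P/P_0|,&0<s<1,\\[2pt]
\sqrt{(s-1)/s}\,\Im\log(P/P_0),&s>1.\end{cases}
\end{equation}

\begin{proposition}\label{prop:sum}
For every $(y,t)$, the function $e$ is integrable and has compact support in $[0,\infty)$. Moreover,
\begin{gather}
F(z)=-\frac{x-y-t}2+\int_0^\infty\frac{e(s)\,\dd s}{s-z},\label{Frep}\\
\lim_{k\downarrow0}\int_0^\infty\frac{e(s)\,\dd s}{s+k^2}=\frac12\int_0^t\big(\dot X^{1/2}-1\big)^2\dd\tau-\CE.\label{sum}
\end{gather}
\end{proposition}

\begin{proof}
We integrate \eqref{dF} along the path $(0,0)\to(0,t)\to(y,t)$. The function $F$ is analytic and real on $(-\infty,0)$ and near infinity on the real axis. As $z\to\infty$, we have $R\to0$ and $R/\zeta\to-\alpha$. Hence $F$ is analytic at infinity and $F(\infty)=-(x-y-t)/2$.

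Near $z=0$, \eqref{Rb} gives $F=O(|z|^{-1/2})$. On a bounded part of $\mathbb C^+$ away from $0$, write
\[
\log P=\log(\ii\psi_1-\psi_2)+\log(f_--f)-\log(\ii-f).
\]
The first term has a bounded differential in $(y,t)$, because $|\ii-f|^2\ge1+|f|^2$. So $\log(P/P_0)$ is a bounded function plus a combination of four logarithms of Herglotz functions. These have bounded imaginary parts, and hence are locally bounded in $L^2$ on horizontal lines. Thus $F-F(\infty)$ belongs to the Hardy class of $\mathbb C^+$ with exponent $3/2$, which gives \eqref{Frep}.

By Proposition~\ref{prop:f}(3), $R=k(1-r)/2+o(k)$ as $k\downarrow0$, while $f_-/(2z)\sim1/k$. Therefore
\[
F(-k^2)-F(\infty)\to\frac12\int_0^t(\alpha\beta)(0,\tau)\dd\tau-\frac14\int_0^y(r-1)^2\dd y',
\]
and \eqref{sum} follows from \eqref{D}.
\end{proof}

To bound $\CE$, we thus need lower bounds for $e$. Let $Y(t)$ solve $\dot Y=2B(Y,t)$, $Y(0)=0$, and put $\CW:=\{(y,t):0\le y\le Y(t)\}$. If $f_0$ extends meromorphically across $[1,\infty)$, we let $\CW$ be the whole quadrant instead.

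\begin{proposition}\label{prop:low}
\begin{enumerate}
\item On $(0,1)$, the quantity $|P|^2(1-|R|^2)$ does not depend on $(y,t)$. In particular, $\log|P_0/P|^2\le N$.
\item There is $Z_1$ such that, for all $(y,t)\in\CW$, $e\ge-C$ on $(1,Z_1)$ and $e\ge0$ on $(Z_1,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $(0,1)$ we have $f_+=\bar f_-$, so that
\begin{equation}\label{wr}
|P|^2(1-|R|^2)=-4\Im f_-\,\Im(\psi_2\bar\psi_1).
\end{equation}
This is constant since $T$ is real and unimodular, which proves (1).

Choose $Z_1>1$ so that $f_--f_0$ is analytic and positive on $(Z_1,\infty)$. Along the curve $y=Y(t)$, \eqref{psi1} gives
\[
\frac{\dd}{\dd t}\log\psi_1=z-Br-(z-1)\frac{Bf}{2z}.
\]
Integrating along this curve and then to the left, we see that for $y\le Y(t)$
\[
\log\psi_1=tz+\text{(real constant)}+(z-1)H_1+H_2
\]
with Herglotz functions $H_1$, $H_2$. Hence $\Im\log\psi_1\ge0$ on $(1,\infty)$. Thus $\Im\log(P/P_0)\ge-\arg(f_--f_0)$ there, which gives (2).

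In the meromorphic case, $P/P_0$ is real and meromorphic on $(1,\infty)$, and its poles are among the finitely many zeros of $P_0$. Since $\pi^{-1}\Im\log(P/P_0)(s)$ is the number of zeros minus the number of poles in $(s,\infty)$, (2) holds for all $(y,t)$.
\end{proof}

\subsection{The outgoing part of the spectrum}
Proposition~\ref{prop:low}(1) says nothing in the spectral gaps of the initial data, where $N=\infty$. To deal with them we introduce
\[
M:=\frac{f_-T_{12}-T_{22}}P.
\]
The functions $P/P_0$ and $M$ are counterparts of the spectral functions $d$ and $B^*/(ad)$ of \cite{KS25}. From \eqref{Lax} and $\det T=1$ we get $M_0=-1/P_0$ and
\begin{equation}\label{dM}
\dd M=-\frac{2z(\alpha+\beta/\zeta)\,\dd t+(r-1)f_-\,\dd y}{P^2}.
\end{equation}
Fix $s_1\in[\frac12,1)$, $\delta>0$ and an integer $n\ge1$. Define
\[
L:=\{z=s_1+(\delta+\ii)\eta:\eta>0\},\qquad\chi(z):=\frac{(z-s_1)^n}{z^{n+2}},
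\]
and
\[
J(y,t):=2+\int_L|\chi M|\,|\dd z|,\qquad I(y,t):=\int_L|\chi|\,|P_0/P|^2|\dd z|.
\]
Let $\Sigma$ be the sector between $L$ and $(s_1,\infty)$. On $L$, and near infinity in $\Sigma$, we have $\Re\Gamma\ge0$ and $|P_0|\ge\kappa|z|$, and $F$ is bounded locally uniformly in $(y,t)$. By \eqref{dM}, so is $M$. Hence $J$ is finite and continuous. Since $|\alpha|+|\beta|\le C(1+D)$ at $y=0$, \eqref{dM} also gives
\begin{equation}\label{JI}
J(y,t)\le C+C\int_0^tI(0,\tau)(1+D(\tau))\,\dd\tau+C\int_0^yI(y',t)\,|r-1|\,\dd y'.
\end{equation}

\begin{proposition}\label{prop:M}
For all $(y,t)$, we have $\displaystyle\int_{s_1}^1\frac{\chi\Im f_-}{|P|^2}\,\dd s\le J$.
\end{proposition}

\begin{proof}
Since $T_{22}-fT_{12}=1/\psi_1$, we have $M=q(z;T_{22},T_{12})$, where
\[
q(z;a_1,a_2):=-\frac{(a_1-a_2f_-)(a_1-a_2f)}{f_--f}.
\]
For real $a_1$, $a_2$,
\[
\Im q=\frac{|a_1-a_2f|^2\Im f_--|a_1-a_2f_-|^2\Im f}{|f_--f|^2}\ge0.
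\]
This has two consequences. First, $\Im M\ge\Im f_-/|P|^2\ge0$ almost everywhere on $(s_1,\infty)$. Second, by polarization, the coefficients of the quadratic form $q$ are combinations of Herglotz functions, so they are $O(1/\Im z)$ on bounded parts of $\Sigma$. Replacing $T(z)$ by $T(\Re z)$ and $\chi(z)$ by $\chi(\Re z)\ge0$ thus changes $\chi M$ by $O(1)$. Therefore $\Im(\chi M)$ is bounded below on bounded parts of $\Sigma$.

As $\chi M=O(z^{-2})$ at infinity, Cauchy's theorem shows that the integral of $\chi M$ over $\Sigma\cap\{\Im z=\epsilon\}$ has modulus at most $J$. We take imaginary parts, let $\epsilon\downarrow0$, and apply Fatou's lemma.
\end{proof}

\section{The main estimate}\label{sec:4}

We call $s_1\in[\frac12,1)$ \emph{admissible} if
\[
\int_0^{s_1}N(s)s^{-3/2}\dd s<\infty\qquad\text{and}\qquad\int_{s_1-h}^{s_1}N(s)\,\dd s=O\big(h\log\tfrac1h\big)\quad\text{as }h\downarrow0.
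\]
By \eqref{NS} and Lebesgue's differentiation theorem, almost every $s_1$ with $\frac12<s_1<\min(1,c_*/2)$ is admissible. Put
\[
\hat\eta:=\min(\eta,1),\qquad\sigma:=s_1-\tfrac12+\delta,\qquad\theta_0:=\tfrac12+\tfrac1\pi\arctan\delta,\qquad\theta:=\tfrac12(1+\theta_0)<1.
\]
Thus $\theta_0$ is the harmonic measure of $(s_1,\infty)$ in $\mathbb C^+$ at the points of $L$.

\begin{proposition}\label{prop:main}
Let $s_1$ be admissible and $\delta>0$. One can choose $n$ so that, for all $(y,t)\in\CW$ and $z\in L$, we have $\CE\le C\log J$ and
\begin{equation}\label{main}
|\chi|\Big|\frac{P_0}P\Big|^2\le C\frac{\hat\eta^2}{|z|^2}\,J^{\theta+C_1\sigma\hat\eta}\exp\Big\{-2\Re\Big(t\Gamma-\frac{y\Gamma}{2z}\Big)+C\hat\eta\,|x-y-t|\Big\}.
\end{equation}
The constant $C_1$ depends only on upper bounds for $\delta$ and $1/(1-s_1)$.
\end{proposition}

\begin{proof}
Constants denoted by $C_0$ have the same dependence as $C_1$.

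\textbf{Step 1.} \emph{The bound for $\CE$.} On $(s_1,1)$ put $\rho:=\chi\Im f_-/(J|P|^2)$, so that $\int\rho\,\dd s\le1$ by Proposition~\ref{prop:M}. On this interval,
\begin{equation}\label{ell}
\log_+\Big|\frac{P_0}P\Big|^2\le\log J+\ell,\qquad
\ell:=\log(1+\rho)+2\log|P_0+\ii|+\log_+\frac1{\Im f_-}+n\log\frac1{s-s_1}.
\end{equation}
Since $P_0$ is Herglotz, all terms of $\ell$ are nonnegative and $\int\ell\,\dd s\le C$. On the rest of the half line we use Proposition~\ref{prop:low}. By \eqref{e}, we get $\int e_-\,\dd s/s\le C+\log J$. Then \eqref{sum} and monotone convergence give
\begin{equation}\label{mass}
\CE+\int_0^\infty\frac{|e(s)|}s\,\dd s\le C+2\log J.
\end{equation}

\textbf{Step 2.} \emph{The kernel is almost positive.} On $L$ we have $\Im\Gamma\asymp|\Gamma|\asymp|z|\asymp1+\eta$, with constants of type $C_0$, and $\Re\Gamma\,\Im\Gamma=(s_1-\frac12+\delta\eta)\eta$. Also $|\Gamma|^2=|z||z-1|$, and $z/\Gamma$ is imaginary at $s_1$. Hence
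\begin{equation}\label{geom}
\kappa\hat\eta^2\le\Re\Gamma\le C_0\sigma\eta,\qquad\Big|\Re\frac z\Gamma\Big|\le C\hat\eta,\qquad\frac{\sqrt{s_1(1-s_1)}}{|\Gamma|}\le1+C_0\delta\hat\eta.
\end{equation}
By \eqref{P} and \eqref{Frep},
\begin{equation}\label{logP}
\log\Big|\frac P{P_0}\Big|=\Re\Big(t\Gamma-\frac{y\Gamma}{2z}\Big)-\frac{x-y-t}2\Re\frac z\Gamma+\int_0^\infty Ke\,\dd s,
\end{equation}
where
\[
K:=\Re\frac z{\Gamma(s-z)}=K_0+\frac{\Re\Gamma}{|\Gamma|^2}\Re\frac z{s-z},\qquad K_0:=\frac{\Im\Gamma}{|\Gamma|^2}\,\frac{s\eta}{|s-z|^2}>0.
\]
Let $\epsilon:=\theta/\theta_0-1\in(0,\frac12)$. By the inequality of arithmetic and geometric means and \eqref{geom},
\[
|K-K_0|\le\epsilon K_0+\frac{(\Re\Gamma)^2|z|^2}{4\epsilon\,\eta\,|\Gamma|^2\Im\Gamma}\cdot\frac1s\le\epsilon K_0+\frac{C_0\sigma\hat\eta}s.
\]
Together with \eqref{mass}, this yields
\begin{equation}\label{Ke}
-\int_0^\infty Ke\,\dd s\le\frac\theta{\theta_0}\int_0^\infty K_0e_-\,\dd s+C_0\sigma\hat\eta\log J+C.
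\end{equation}

\textbf{Step 3.} \emph{The negative part of $e$.} The contribution of $(1,\infty)$ to $\int K_0e_-$ is bounded, by Proposition~\ref{prop:low}(2). Let $\CP_E[g]:=\frac1\pi\int_E\eta|s-z|^{-2}g(s)\,\dd s$ be the Poisson integral over a set $E$. By \eqref{e} and \eqref{geom}, and since $s(1-s)$ decreases on $(s_1,1)$,
\[
2\int_0^1K_0e_-\,\dd s\le C_0\CP_{(0,s_1)}[N]+(1+C_0\delta\hat\eta)\,\CP_{(s_1,1)}[\log J+\ell].
\]
Admissibility and a dyadic decomposition give $\CP_{(0,s_1)}[N]\le C\log(2/\hat\eta)$. For $\eta\ge1$, the Poisson integral of $\ell$ is bounded. For $\eta\le1$ we estimate its terms separately, writing $\CP=\CP_{(s_1,1)}$:
\begin{itemize}
\item $\CP[\log(1+\rho)]\le\log(1+1/\eta)$, by Jensen's inequality;
\item $\CP[\log|P_0+\ii|]\le\log|P_0(z)+\ii|\le\log(C/\eta)$, since $\log|P_0+\ii|$ is harmonic and nonnegative;
\item $\CP[\log_+(1/\Im f_-)]\le C$, since this function is integrable and is bounded near $s_1$;
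\item $\CP[1]\le\theta_0$ and $\CP[\log(1/(s-s_1))]\le\theta_0\log(1/\eta)+C$.
\end{itemize}
Substituting into \eqref{Ke}, we obtain
\[
-2\int_0^\infty Ke\,\dd s\le(\theta+C_1\sigma\hat\eta)\log J+(\theta n+n_0)\log\frac1{\hat\eta}+C,
\]
where $n_0$ does not depend on $n$. Choose $n$ with $(1-\theta)n\ge n_0+2$. Since $|\chi|\le C\hat\eta^n|z|^{-2}$ on $L$, \eqref{main} follows from \eqref{logP} and \eqref{geom}.
\end{proof}

\section{Initial boundary value problem}\label{sec:5}

\begin{theorem}\label{thm:main}
Assume \textup{(i)--(iii)}, and let $c_*$ be defined by \eqref{cstar}.
\begin{enumerate}[(a)]
\item If $c<c_*$, then $v_1$ and $v_0-\sqrt c$ belong to $L^2(0,\infty)$. There is $V>0$ such that
\begin{equation}\label{plateau}
\sup_{t\ge0}\int_0^{Vt}\big(r(y,t)-c^{-1/2}\big)^2\dd y<\infty.
\end{equation}
As $t\to\infty$, we have $x(y,t)-X(t)\to y/\sqrt c$, $u\to\sqrt c$ and $u_x\to0$, uniformly on bounded sets of $y\ge0$.
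\item If $c>c_*$, then $v_1\notin L^2(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c=1$. Steps 1--3 prove (a), and Step 4 proves (b).

\textbf{Step 1.} \emph{If there are admissible points in $[\frac12,\frac12+h)$ for every $h>0$, then $D\in L^1$.}

The constant $C_1$ is uniform for $s_1\le\frac34$ and $\delta\le1$, and $\theta\to\frac34$ as $\delta\to0$. So we can choose $s_1$ and $\delta$ with $\theta+C_1\sigma\le\frac45$. By (iii), $|X(t)-t|\le C\sqrt t$. At $y=0$, the expression in braces in \eqref{main} is therefore at most
\[
-2\kappa t\hat\eta^2+C\hat\eta\sqrt t\le C-\kappa t\hat\eta^2.
\]
Integration over $L$ gives $I(0,t)\le CJ(0,t)^{4/5}(1+t)^{-3/2}$. For $J^*:=\max_{\tau\le t}J(0,\tau)$, \eqref{JI} now yields
\[
J^*\le C+C(J^*)^{4/5}\big(1+\CE(0,t)\big)\le C(J^*)^{4/5}\log J^*.
\]
Thus $J^*$, and with it $\CE(0,t)$, is bounded independently of $t$. So $D\in L^1$, and Proposition~\ref{prop:D} applies.

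\textbf{Step 2.} \emph{If $D\in L^1$, $s_1>\frac12$ is admissible, and $0<V<2s_1(2s_1-1)$, then $\CE$ is bounded on $\CW\cap\{y\le Vt\}$.}

Writing $z$ and $z-1$ in polar form, one checks the identity
\begin{equation}\label{vel}
\Re\Gamma=|z|\big(|z|-|z-1|\big)\Re\frac\Gamma z.
\end{equation}
Choose $\delta$ so large that $L$ lies in the convex set $\{|z|-|z-1|\ge2s_1-1\}$. Since $|z|\ge s_1$ and $\Re(\Gamma/z)\ge\kappa\hat\eta$ on $L$, we get
\begin{equation}\label{pos}
\Re\Big(t\Gamma-\frac{y\Gamma}{2z}\Big)\ge\kappa t\hat\eta,\qquad z\in L,\quad0\le y\le Vt.
\end{equation}

On $L$ we have $|R/\zeta|\le C(1+A)$, by \eqref{rep}, \eqref{Rb} and $|f_--f|\ge\Im f_-$. Since $\alpha,\beta\to0$ at $y=0$, \eqref{dF} shows that $F(z;0,t)=o(t)$ uniformly on $L$. By \eqref{P} and \eqref{JI}, $\log J(0,t)=o(t)$.

Fix a small $\epsilon>0$. Let $(y,t)\in\CW$ with $y\le Vt$, and suppose that
\begin{equation}\label{boot}
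\log J(y',t)\le\epsilon t\qquad\text{for }0\le y'\le y.
\end{equation}
At every point $(y',\tau)$ of the path $(0,0)\to(0,t)\to(y,t)$, we then have $\log J\le\epsilon\tau+C_\epsilon$ and
\[
|x-y'-\tau|\le|X(\tau)-\tau|+2\sqrt{y'\CE}\le C\sqrt\tau+C\sqrt{\tau\log J}.
\]
If $\epsilon$ is small, the terms $C_1\sigma\hat\eta\log J$ and $C\hat\eta|x-y'-\tau|$ in \eqref{main} are absorbed by \eqref{pos}, up to a constant. Hence $I\le CJ^\theta(1+\tau)^{-3}$ on the path. Let $J^*$ be the maximum of $J$ on the path. Since $\int_0^y|r-1|\,\dd y'\le y+\CE$, \eqref{JI} gives $J^*\le C(J^*)^\theta\log J^*$. So $J^*\le C$, with $C$ independent of $y$ and $t$.

For large $t$, \eqref{boot} holds at $y=0$, and the bound just obtained is strictly better than \eqref{boot}. By continuity in $y$, $J\le C$ for all $y\le Vt$ with $(y,t)\in\CW$. Hence $\CE\le C$ there. For bounded $t$ the claim is obvious.

\textbf{Step 3.} \emph{Proof of} (a). If $c_*>1$, Steps 1 and 2 apply. Whenever $Y(t)\le Vt$, Step 2 gives
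\[
x(Y,t)-x(y,t)\le Y-y+C\sqrt{Y-y},\qquad0\le y\le Y.
\]
As $B(0,t)\ge\kappa$, \eqref{AB} implies $\dot Y=2B(Y,t)\ge\kappa$ at these times. Hence $Y(t)\ge\min(V,\kappa)t$, and \eqref{plateau} holds after decreasing $V$.

For $z<0$ we have $\Gamma<0$, and $R$ is bounded. At $y=0$, \eqref{Rt} reads $R_t=2|\Gamma|R+o(1)$, which forces $R\to0$. Thus $f(z;0,t)\to f_+(z)$.

Let $r^\circ$ be a weak limit in $L^2_{\rm loc}$ of $r(\cdot,t_j)$, with $t_j\to\infty$. The solutions of the first equation in \eqref{Lax} with initial values $(1,f(z;0,t_j))^\top$ converge locally uniformly. By \eqref{green} they are bounded in $L^2(0,\infty)$. So the Weyl function of $r^\circ$ equals $f_+$ for $z<0$, and hence for all $z$. A locally integrable real potential of this Dirac system is determined by its Weyl function \cite{CG02}, so $r^\circ=1$. It follows that $x(y,t)-X(t)\to y$ locally uniformly. Integrating the equations for $A$ and $B$ in \eqref{lag} from $y=0$, we get $A,B\to1$ locally uniformly.

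\textbf{Step 4.} \emph{If $v_1\in L^2$, then $c_*\ge1$.}

We work at $y=0$, where $\alpha,\beta$ are in $L^2$ and tend to $0$. Put $z=-\sinh^2\xi$, so that
\[
-2\Gamma=\sinh2\xi,\qquad z/\Gamma=\tanh\xi,\qquad\zeta=-\eul^{-2\xi}.
\]
The points $\xi=\ii\varphi$ correspond to $s=\sin^2\varphi$. Fix $\varphi_1\in(0,\pi/4)$, and let $Q:=\{0\le\Re\xi\le1,\ |\Im\xi|\le\varphi_1\}$. In $Q$ we have $\Re\sinh2\xi\ge\kappa\Re\xi$.

For $\xi=\ii\varphi$, every solution of \eqref{Rt} satisfies
\begin{equation}\label{Nt}
\partial_t|R|^2=(1-|R|^2)\Re\big[(\alpha+\beta/\zeta)R\tanh\xi\big].
\end{equation}
In particular, the unit circle is invariant. Since the coefficients are smooth in $\xi$, for $\xi\in Q$ and $|R|=1$ we get
\[
\Re(\bar RR_t)\ge\big(\kappa-C(|\alpha|+|\beta|)\big)\Re\xi.
\]
So for $t\ge t_0$, with $t_0$ large, the backward flow preserves the unit disc.

For $\tau>t_0$, let $R^\tau$ be the solution of \eqref{Rt} on $[t_0,\tau]$ with $R^\tau(\tau)=0$. It satisfies $|R^\tau|\le1$, is analytic in $\xi$ near $Q$, and vanishes at $\xi=0$. Duhamel's formula and Young's inequality give $\|R^\tau\|_{L^2(t_0,\tau)}\le C|\xi|/\Re\xi$. Hence
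\[
h(\xi):=\coth\xi\int_{t_0}^\tau(\alpha+\beta/\zeta)R^\tau\dd t
\]
is analytic near $Q$, and $|h|\le C/\Re\xi$ uniformly in $\tau$. By \eqref{Nt},
\[
-\log\big(1-|R^\tau(t_0)|^2\big)=\tan^2\varphi\,\Re h(\ii\varphi).
\]
The function $(\xi^2+\varphi_1^2)h$ is bounded, uniformly in $\tau$, on the three sides of $Q$ that are not on the imaginary axis. By Cauchy's theorem,
\begin{equation}\label{nec}
\int_{-\varphi_1}^{\varphi_1}(\varphi_1^2-\varphi^2)\cot^2\varphi\,\log\frac1{1-|R^\tau(t_0)|^2}\,\dd\varphi\le C.
\end{equation}

Now let $\tau\to\infty$. For $\xi\in[\frac12,1]$, the bounded difference $\Delta:=R-R^\tau$ satisfies $\Delta_t=(\sinh2\xi+O(|\alpha|+|\beta|))\Delta$. So $R^\tau(t_0)\to R(t_0)$ there, if $t_0$ is large. By Vitali's theorem the convergence holds inside $Q$, and the uniformly bounded boundary values converge weakly. The function $-\log(1-|R|^2)$ is convex and lower semicontinuous, so \eqref{nec} holds for $R(t_0)$.

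Finally, by \eqref{Nt}, $g:=-\log(1-|R|^2)$ satisfies $|g_t|\le C|\varphi|\sqrt g$ on $[0,t_0]$. Thus $N\le2g(t_0)+C\varphi^2$. Since $\varphi_1<\pi/4$ is arbitrary, $\int_0^{s_0}Ns^{-3/2}\dd s<\infty$ for every $s_0<\frac12$. By \eqref{NS}, $c_*\ge1$.
\end{proof}

\section{Constant background}\label{sec:6}

\begin{theorem}\label{thm:const}
Assume \textup{(i)--(iii)} and $m_0-m_\infty\in L^2(0,\infty)$, where $m_\infty>0$ is a constant.
\begin{enumerate}[(a)]
\item We have $c_*=2m_\infty^2$. If, in addition, $\int_0^\infty(1+x)|m_0-m_\infty|\,\dd x<\infty$, then $v_1\in L^2(0,\infty)$ if and only if $c\le2m_\infty^2$.
\item If $c>2m_\infty^2$, then $\liminf_{t\to\infty}t^{-1}\int_0^tv_1^2\,\dd\tau>0$.
\item Let $m_\infty^2<c<2m_\infty^2$ and $V_*:=2m_\infty^2(2m_\infty^2-c)/\sqrt c$. Then \eqref{plateau} holds for every $V<V_*$, whereas
\[
\liminf_{t\to\infty}\frac1t\int_0^{Vt}\big(r-c^{-1/2}\big)^2\dd y>0\qquad\text{for every }V>V_*.
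\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $b:=m_\infty^2$.

\textbf{Step 1.} \emph{The value of $c_*$.} By Weyl's theorem on the essential spectrum, $f_0$ is meromorphic off $[0,b]$. Hence $c_*\le2b$.

For the converse we follow the approximation argument of \cite{DK99}. The claim concerns only $m_0$, so we may rescale to $b=1$. Suppose first that $r(\cdot,0)-1$ has compact support. Consider a point $(y,0)$ to the right of the support, where $f=f_+$ and $R=0$. Proposition~\ref{prop:low}(1) gives $\log|P/P_0|=-N/2$ on $(0,1)$. The function $P_0/P=(f_-,-1)T^{-1}(1,f_+)^\top/(4\Gamma)$ has no poles on $(1,\infty)$, so $e\le0$ there. By \eqref{sum},
\[
\frac1{2\pi}\int_0^1N(s)\sqrt{1-s}\,s^{-3/2}\dd s\le\frac14\|r(\cdot,0)-1\|_{L^2}^2.
\]
In general, we cut off $r(\cdot,0)-1$ continuously at large $y$. As the cutoff is removed, the Weyl functions converge. By \eqref{Rb}, the boundary values of $R_0$ converge weakly, so the inequality persists by convexity. By \eqref{NS}, $c_*\ge2b$.

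\textbf{Step 2.} \emph{The borderline case.} Let $c=1$ and $b=\frac12$, and assume the moment condition. By the standard Volterra estimate, the Jost solution of the first equation in \eqref{Lax} at $t=0$ stays bounded at $y=0$ as $s\uparrow b$. For this solution, $|\Im(\psi_2\bar\psi_1)|\asymp\sqrt{b-s}$, as one sees at $y=\infty$. Identity \eqref{wr} gives $1-|R_0|^2\ge\kappa\sqrt{b-s}$ near $b$. Hence $s_1=\frac12$ is admissible, and Step 1 of the proof of Theorem~\ref{thm:main} gives $v_1\in L^2$. This proves (a).

\textbf{Step 3.} \emph{The plateau.} Let $c=1$ and $\frac12<b<1$, so that $V_*=2b(2b-1)$. Now $\CW$ is the whole quadrant, and there are admissible points arbitrarily close to $b$. Step 2 of the proof of Theorem~\ref{thm:main} gives \eqref{plateau} for all $V<V_*$.

\textbf{Step 4.} \emph{If $c=1$, $b<1$, $V\ge0$ and $V>2b(2b-1)$, then $\liminf_{t\to\infty}\CE(Vt,t)/t>0$.} With $V=0$ this gives (b), by \eqref{D}. Since $D\in L^1$ in case (c), it also gives the rest of (c).

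Suppose that $\CE(Vt,t)=o(t)$ along a sequence $t\to\infty$. By \eqref{D}, along this sequence,
\begin{equation}\label{small}
\int_0^t(|\alpha|+|\beta|)(0,\tau)\,\dd\tau+\int_0^{Vt}|r(y,t)-1|\,\dd y=o(t).
\end{equation}
Choose a small disc $U$ centred at a point of $(b,1)$, in which $f_0$ is analytic, $b<\Re z<1$, and $2|z|(|z|-|z-1|)<V$. By \eqref{vel}, the continuous function $g:=\Re(\Gamma-V\Gamma/(2z))$ is negative in $U\setminus\mathbb R$ and vanishes on $U\cap\mathbb R$.

The functions $g_t:=t^{-1}\log|\psi(z;Vt,t)|$ are subharmonic in $U$. By Gronwall's inequality and \eqref{small}, they are uniformly bounded above. For fixed nonreal $z\in U$, we have $|P|\asymp|\psi|$, because $\Im f_-$ and $\Im f$ have opposite signs. Also $F=o(t)$, by \eqref{dF}, \eqref{Rb} and \eqref{small}. Hence $g_t\to g$ in $U\setminus\mathbb R$. By Fatou's lemma, $g$ satisfies the sub-mean value inequality on circles in $U$ with nonreal centres. By continuity it does so at the centre of $U$. But $g$ vanishes there, while its means over surrounding circles are negative. This is a contradiction.
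\end{proof}

\section{Concluding remarks}

The decay of the unknown boundary value, usually assumed in the study of half-line problems, can thus be read off from the initial data and the speed of the wall. It may fail for very simple data: besides Theorem~\ref{thm:const}(b), a periodic $m_0$ with infinitely many open gaps has $c_*=0$. The speed $V_*$ is the group velocity, on the plateau, of the wave with $z=m_\infty^2$. This is where modulation theory \cite{GP74} places the trailing edge of the dispersive shock.

Some questions are not answered here. We do not describe the interior of the shock, or the oscillations at the wall for $c>c_*$. The case $c=c_*$ is treated only under the moment condition of Theorem~\ref{thm:const}(a). Finally, our theorems hold whether or not the wave breaks, and they do not decide whether $r$ stays positive.

\end{document}
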